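# Language models of the Lambek calculus: regular completeness with intersection, and Π¹₁-completeness with Kleene star

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Lambek calculus with both product and intersection is complete for language models, and even for regular languages over two letters. More generally, languages, regular languages, binary relations and finite binary relations satisfy the same laws of product, divisions, intersection, union and Kleene plus. Without Kleene plus, these laws are decidable. Kleene star behaves differently: the language and relational theories of the Lambek calculus with star are $\Pi^1_1$-complete, without additives or constants. Finally, we give an explicit sequent showing that the infinitary Lambek calculus is incomplete for all these semantics.

## 1. Introduction

### 1.1. Models

Formulas are built from variables and $\mathbf 1$ using $\cdot,\backslash,/,\wedge,\vee,{}^+,{}^*$. A *frame* is one of the following:

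- a free monoid $\Sigma^*$ or a free semigroup $\Sigma^+$, with $\Sigma$ at most countable;
- a transitive relation $U\subseteq W\times W$, with the partial product $(x,y)(y,z)=(x,z)$.

A *model* $M$ assigns a subset of a frame to each variable. This extends to a value $A^M$ for each formula $A$. Product is taken elementwise, $\wedge$ and $\vee$ are intersection and union, and
$$B/A=\{u: uv\in B\text{ for all }v\in A\text{ such that }uv\text{ is defined}\}.$$
The operation $A\backslash B$ is symmetric. The constant $\mathbf 1$ denotes the set of *identities* (the empty word $\varepsilon$, or the pairs $(x,x)$). Finally, $A^+=\bigcup_{m\ge1}A^m$ and $A^*=\mathbf 1\cup A^+$.

A sequent $A_1,\dots,A_n\to A_0$ is true if $A_1^M\cdots A_n^M\subseteq A_0^M$, where the empty product is $\mathbf 1$.

We treat the two usual settings together.

| Setting | Sequents | Frames of L-models | Frames of R-models |
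|---|---|---|---|
| unital | all | $\Sigma^*$ | $W\times W$ |
| strict (Lambek's restriction) | $n\ge1$, no $\mathbf 1$, no ${}^*$ | $\Sigma^+$ | all transitive $U$ |

An L-model is *regular* if all variables denote regular languages.

The strict and unital Lambek calculi are $\mathbf L$ and $\mathbf L^\Lambda$. Their extensions by the standard rules for $\wedge$ are $\mathbf L\wedge$ and $\mathbf L^\Lambda\wedge$. Infinitary action logic $\mathbf{ACT}_\omega$ and the additive-free infinitary calculi $\mathbf L^*_\omega$ (unital) and $\mathbf L^+_\omega$ (strict) are as in Kuznetsov [K20].

### 1.2. Previous results

**Language models.** Pentus [P95, P98] proved that $\mathbf L$ and $\mathbf L^\Lambda$ are complete for L-models. Buszkowski [B82] proved completeness for the product-free signature $\{\backslash,/,\wedge\}$, and Kuznetsov and Ryzhkova [KR] added iteration in denominators. These are the positive results listed in the recent account [K25]. None covers product and intersection together.

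**Regular models.** Completeness was known for $\{\backslash,/\}$. With product it was open, even without intersection [K20, §6].

**Relational models.** We use the following theorem.

**Theorem 0** (Andréka and Mikulás [AM], strict case; Mikulás [Mik], unital case). *A sequent over $\{\cdot,\backslash,/,\wedge\}$ is derivable in $\mathbf L\wedge$, respectively $\mathbf L^\Lambda\wedge$, if and only if it is true in all R-models of the corresponding setting.*

Completeness of $\mathbf L$ for finite relational models is stated in [Rog] as a consequence of a finite representation property. That property fails for composition with intersection [Mad]. In the absence of divisions and identity, languages and relations were known to satisfy the same equations [AMN].

**Iteration.** Derivability in $\mathbf{ACT}_\omega$ is in $\Pi^0_1$ [Pal]. Buszkowski [B06] proved that the language and relational theories are $\Pi^0_1$-hard. Kuznetsov [K20] proved this without additives, with the upper bound remaining at $\Pi^1_1$. Incompleteness was known in the presence of an additive connective [K18, KKS]. Completeness of $\mathbf L^*_\omega$ for L-models, regular models and R-models is the first open problem in [K20, §7].

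### 1.3. New results

The succedent of a sequent is *positive* and its antecedent formulas are *negative*. Subformula occurrences inherit polarity, except that it is reversed in denominators.

Call a sequent **tame** if neither $\mathbf 1$ nor any formula $A^*$ occurs negatively. In particular, every sequent over $\{\cdot,\backslash,/,\wedge,\vee,{}^+\}$ is tame.

**Theorem 1.** *In either setting, the following are equivalent for a tame sequent:*

- *(a) it is true in all R-models;*
- *(b) it is true in all finite R-models;*
- *(c) it is true in all L-models;*
- *(d) it is true in all regular L-models over a two-letter alphabet.*

**Corollary 2.** *The following hold in both settings.*

1. *The Lambek calculus with product, both divisions and intersection is complete for L-models, and for regular L-models over two letters. In particular, $\mathbf L$ and $\mathbf L^\Lambda$ are complete for regular models.*
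2. *Validity of sequents over $\{\cdot,\backslash,/,\wedge,\vee\}$, for languages or for relations, is decidable.*
3. *Validity of tame sequents is $\Pi^0_1$-complete.*

**Theorem 3.** *In the unital setting, L-validity over $\{/,{}^*\}$ and R-validity over $\{/,\cdot,{}^*\}$ are $\Pi^1_1$-complete. The same holds for every larger set of our connectives.*

**Theorem 4.** *There is a sequent over $\{/,\cdot,{}^+\}$ that is true in all models of both settings but is not derivable in $\mathbf{ACT}_\omega$. Hence $\mathbf L^*_\omega$ and $\mathbf L^+_\omega$ are incomplete for L-models, regular models and R-models.*

Validity in regular models, or in finite R-models, is always in $\Pi^0_1$. Theorem 3 therefore shows that the restriction on star in Theorem 1 is necessary. The restriction on $\mathbf 1$ is necessary by [KKS].

I recall that Kanovich, Kuznetsov and Scedrov have recent work on complexity in the full signature of action lattices, which I have not been able to consult. The novelty claimed for Theorem 3 is that it needs no additives and no constants.

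To prove Theorem 1, we extract a finite acyclic diagram from a countermodel (§2). We then show that any suitable realisation of the diagram is again a countermodel (§3), and build such a realisation from two finite automata (§4). Pentus's theorem is not used, so we also obtain a new proof of it from Theorem 0.

## 2. A finite diagram

Fix a tame sequent $A_1,\dots,A_n\to A_0$, and rewrite each $A^*$ in it as $\mathbf 1\vee A^+$. Let $\Phi$ be its set of subformulas, and let $|A|$ be the number of symbols in $A$.

Suppose the sequent fails in a model $M$ on a transitive relation $U\subseteq W\times W$. In the unital setting we assume that $U$ is reflexive, but not that $U=W\times W$.

We add witnesses step by step, as in [AM]. Weights will ensure that finitely many witnesses suffice.

A *weight* is a polynomial in $\mathbb N[X]$. We order weights by comparing coefficients from the highest degree downwards. This is a well-order, and addition is strictly monotone. Put $\|A\|=X^{|A|}$. Any finite sum of weights of proper subformulas of $A$ is smaller than $\|A\|$.

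A *diagram* is a finite acyclic directed multigraph with edge labels in $\Phi$, together with a map $h$ from its vertices to $W$. Write $M\models A(x,y)$ for $(hx,hy)\in A^M$. We require this to hold for each edge $x\xrightarrow{A}y$.

Write $x\le y$ if there is a path from $x$ to $y$. The weight of a path is the sum of the weights of its labels. For $x\le y$, let $d(x,y)$ be the largest weight of a path from $x$ to $y$. Thus $d(x,x)=0$, and
$$d(x,y)+d(y,z)\le d(x,z)\qquad(x\le y\le z).$$

A *span* is a pair $(x,y)$ with $x\le y$ in the unital setting, or with $x<y$ in the strict setting. The map $h$ sends spans into $U$. The *subspans* of $(a,b)$ are the spans $(x,y)$ with $a\le x\le y\le b$.

### Witnesses for products and iteration

A *request* is a triple $(x,y,C)$ such that $C\in\Phi$ has the form $A\cdot B$ or $A^+$, and
$$x<y,\qquad d(x,y)\ge\|C\|,\qquad M\models C(x,y).$$
It is *met* if some path from $x$ to $y$ has labels $A,B$, respectively $A,\dots,A$. A diagram is *saturated* if all its requests are met.

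To *serve* a request, add such a path with fresh interior vertices, and let $h$ map them to witnesses in $M$. To *saturate* a diagram, proceed in rounds. Each round serves, one by one, the requests that were unmet at its start.

**Lemma 2.1.** *Saturation ends after finitely many rounds. It never changes $\le$ or $d$ on existing vertices.*

*Proof.* Consider serving one request $(x,y,C)$. The new path has weight less than $\|C\|\le d(x,y)$. In any walk between old vertices, it can therefore be replaced by a heavier old path. So no cycle is created, and $\le$ and $d$ do not change on old vertices.

Let $\mu(v)$ be the largest weight of a path through $v$. A heaviest such path runs from a source to a sink, and both of these are old vertices. The replacement above retains all old vertices of the path. Hence $\mu$ does not change on old vertices. For the same reason, each new vertex $v$ satisfies
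$$\mu(v)<\min(\mu(x),\mu(y)).$$

Let $V_r$ be the finite set of vertices created in round $r\ge1$. A request that is unmet after round $r$ has an endpoint in $V_r$. So if $V_{r+1}\neq\varnothing$, then $\max\mu(V_{r+1})<\max\mu(V_r)$. By well-foundedness some $V_r$ is empty, and after that round the diagram is saturated. ∎

### Witnesses for divisions

**Lemma 2.2.** *Attach a fresh vertex $z$ to a saturated diagram by one edge $y\xrightarrow{A}z$, and saturate. Then every path between old vertices is an old path. Moreover, $d(x,z)=d(x,y)+\|A\|$ for every old $x\le y$. The mirror statement holds for an edge $z\xrightarrow{A}y$.*

*Proof.* We show by induction that every added edge ends at a new vertex. While this holds, no path leads from a new vertex to an old one, and all requests between old vertices are met. So the right endpoint of an unmet request is new. All edges of the path serving it then end at new vertices.

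This gives the first assertion. The formula for $d(x,z)$ holds when $z$ is attached, and Lemma 2.1 preserves it. ∎

A *window* is a triple $(a,b,C)$, where $(a,b)$ is a span and $C\in\Phi$. Its *weight* is $d(a,b)+\|C\|$. A subspan $(x,y)$ of $(a,b)$ *lies in* this window, with *slack*
$$d(a,x)+d(y,b)+\|C\|.$$
Passing to a subspan does not decrease slack.

**Lemma 2.3.** *There are a saturated diagram and a finite set $\mathcal T$ of windows with the following properties.*

1. *There is a path $x_0\xrightarrow{A_1}\cdots\xrightarrow{A_n}x_n$ with $M\not\models A_0(x_0,x_n)$ and $(x_0,x_n,A_0)\in\mathcal T$.*
2. *Suppose that $B/A\in\Phi$, that $(x,y)$ has slack at least $\|B/A\|$ in a window of $\mathcal T$, and that $M\not\models(B/A)(x,y)$. Then there is an edge $y\xrightarrow{A}z$ with $M\not\models B(x,z)$ and $(x,z,B)\in\mathcal T$. The mirror statement holds for $A\backslash B$.*

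*Proof.* The failure of the sequent gives a path and a window as in (1). Saturate the path.

To *process* a window $(a,b,C)$, go through the finitely many instances of the hypothesis of (2) for this window. For each instance, choose a witness in $M$, attach a fresh vertex $z$ mapped to it, saturate, and add the required window.

By Lemma 2.2, these steps do not change the weight of an existing window, the spans lying in it, or their slacks. So each window needs to be processed only once.

Each new window is lighter than the window being processed:
$$\begin{aligned}
d(x,z)+\|B\|&=d(x,y)+\|A\|+\|B\|\\
&<d(x,y)+\|B/A\|\\
&\le d(a,x)+d(x,y)+d(y,b)+\|C\|\\
&\le d(a,b)+\|C\|.
\end{aligned}$$
The mirror case is the same. Process the windows generation by generation. Each generation is finite, and its maximum weight is smaller than that of the preceding one. So the process ends. ∎

Let $P$ be the vertex poset of this diagram, and let $D$ be the set of spans lying in windows of $\mathcal T$. The set $D$ is nonempty and closed under subspans.

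## 3. Realisations give countermodels

Fix $K\ge\max_{A\in\Phi}|A|$. A *realisation* in a frame $S$ consists of a set $G\subseteq S$ and a map $D\to G$, written $(x,y)\mapsto[x,y]$. Put
$$J=G\setminus\{[x,y]:(x,y)\in D\}.$$
We require the following conditions, together with the mirror images of (R2) and (R3).

- **(R0)** $GG\subseteq G$, and the map is injective on spans with $x<y$. In the unital setting, $G$ contains all identities, and $[x,y]$ is an identity exactly when $x=y$.
- **(R1)** For $(x,z)\in D$, the factorisations of $[x,z]$ into two elements of $G$ are exactly $[x,y]\cdot[y,z]$, where $(x,y)$ and $(y,z)$ are spans.
- **(R2)** Let $(x,y)\in D$ with $x<y$, let $u\in G$, and let $[x,y]u$ be defined. Then either $u=[y,z]$ with $(x,z)\in D$, or $[x,y]u\in J^K$.
- **(R3)** For each $u\in S\setminus G$ there is $j\in J$ such that $uj$ is defined and $uj\notin G$.

Conditions (R0) and (R1) give $JG\cup GJ\subseteq J$. Hence $J\supseteq J^2\supseteq\cdots$ and $J^kG\cup GJ^k\subseteq J^k$.

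Elements of $J$ will satisfy every variable. They play the role that long words play in the constructions of Buszkowski and Pentus.

**Lemma 3.1.** *Given a realisation, the sequent fails in the model $N$ defined by*
$$p^N=J\cup\{[x,y]:(x,y)\in D,\ x<y,\ M\models p(x,y)\}.$$

*Proof.* Call a formula positive or negative if it has an occurrence of that polarity in the sequent. It may be both. Throughout, the case of $\backslash$ mirrors that of $/$.

**Step 1.** We show by simultaneous induction on $C$ that
$$C\text{ negative}\ \Rightarrow\ J^{|C|}\subseteq C^N,\qquad\quad C\text{ positive}\ \Rightarrow\ C^N\subseteq G.\tag{1}$$

The cases of variables, $\wedge$, $\vee$, product and plus are immediate. The constant $\mathbf 1$ is only positive, so (R0) covers it.

If $B/A$ is negative, then $J^{|B|}A^N\subseteq J^{|B|}G\subseteq J^{|B|}\subseteq B^N$, which suffices.

Let $B/A$ be positive and let $u\notin G$. Applying (R3) $|A|$ times gives $j\in J^{|A|}\subseteq A^N$ with $uj\notin G$. Since $B^N\subseteq G$, we get $u\notin(B/A)^N$.

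**Step 2.** We prove two statements for $(x,y)\in D$, by simultaneous induction on $C$.

- **(Neg)** If $C$ is negative, $d(x,y)\ge\|C\|$ and $M\models C(x,y)$, then $[x,y]\in C^N$.
- **(Pos)** If $C$ is positive, $(x,y)$ has slack at least $\|C\|$ in a window of $\mathcal T$, and $[x,y]\in C^N$, then $M\models C(x,y)$.

The hypothesis of (Neg) forces $x<y$. Variables and $\mathbf 1$ are handled by (R0) and the definition of $N$. The cases of $\wedge$ and $\vee$ follow directly from the induction hypothesis.

*(Neg) for product and plus.* The request $(x,y,C)$ is met by a path. The edges of this path are spans in $D$, and (Neg) applies to each edge and its label. By (R1), the product of their images is $[x,y]$.

*(Pos) for product and plus.* Take a factorisation witnessing $[x,y]\in C^N$. By (1), its factors lie in $G$. By repeated use of (R1), they are the images of consecutive subspans leading from $x$ to $y$. These subspans have sufficient slack, so (Pos) applies to each of them. Hence $M\models C(x,y)$.

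*(Neg) for $C=B/A$.* Let $u\in A^N\subseteq G$, with $[x,y]u$ defined. We must show that $[x,y]u\in B^N$. If $[x,y]u\in J^K$, this follows from (1).

Otherwise (R2) gives $u=[y,z]$, where $(x,z)$ lies in some window $(a,b,E)\in\mathcal T$. The slack of $(y,z)$ in this window is at least $d(a,y)\ge d(x,y)\ge\|A\|$. By (Pos), $M\models A(y,z)$, and therefore $M\models B(x,z)$. Since $d(x,z)\ge\|B\|$, (Neg) gives $[x,y]u=[x,z]\in B^N$.

*(Pos) for $C=B/A$.* Suppose that $M\not\models C(x,y)$, and take $z$ from Lemma 2.3(2). By (Neg), $[y,z]\in A^N$. Hence $[x,z]=[x,y][y,z]\in B^N$. The span $(x,z)$ has slack $\|B\|$ in the window $(x,z,B)$. So (Pos) gives $M\models B(x,z)$, a contradiction.

**Step 3.** Apply (Neg) to the edges of the path in Lemma 2.3(1). This gives $[x_0,x_n]\in A_1^N\cdots A_n^N$; for $n=0$, use (R0). By (Pos), $[x_0,x_n]\notin A_0^N$. ∎

## 4. Constructing realisations

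By (R1), $[x,y]$ must have no unintended factorisations. By (R2), it must split into many pieces as soon as an unintended factor is appended. To reconcile these demands, we provide two sets of splitting points near each end of $[x,y]$. Each set is blocked by one of two preorders. An unintended factor always unblocks at least one set.

### 4.1. Two preorders

Call $(x,y)$ *far* if $x<y$ and $(x,y)\notin D$. If $(x,y)$ is far, $x'\le x$ and $y\le y'$, then $(x',y')$ is far.

Put $e_1=(1,0)$ and $e_2=(0,1)$. Replace each $x\in P$ by a *block* of $4K+1$ points whose *types*, in order, are
$$\underbrace{-e_2,\dots,-e_2}_{K},\ \underbrace{-e_1,\dots,-e_1}_{K},\ 0,\ \underbrace{e_1,\dots,e_1}_{K},\ \underbrace{e_2,\dots,e_2}_{K}.$$
The point of type $0$ is the *centre* $\hat x$. Let $x^i$ be the last point of type $e_i$ in this block.

Arrange the blocks along a linear extension of $P$, and number all points in order as $Q=\{0,\dots,m\}$. A point $q$ has a base vertex $\beta q\in P$ and a type $(\tau_1q,\tau_2q)$. For $i=1,2$, define
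$$q\preceq_i q'\iff \beta q\le\beta q'\ \text{ and }\ \bigl(\tau_iq\le\tau_iq'\ \text{ or }\ (\beta q,\beta q')\text{ is far}\bigr).$$
These are preorders, by the closure property of far pairs. Let $\preceq$ be their intersection. It has three properties.

- **(O1)** If $(x,z)\in D$ and $\hat x\preceq q\preceq\hat z$, then $q=\hat y$ for some $y$ with $x\le y\le z$.
- **(O2)** If $(x,y)\in D$, $x<y$ and $\hat y\preceq q$, then either $q=\hat z$ with $y\le z$ and $(x,z)\in D$, or $x^i\preceq q$ for some $i$.
- **(O3)** For each $x$ and $i$ there is a chain $\hat x=q_0<q_1<\dots<q_K=x^i$ with $q_{r-1}\preceq q_r$, in which $q_1,\dots,q_K$ are not centres.

For (O1), neither $(x,\beta q)$ nor $(\beta q,z)$ is far. So both coordinates of the type of $q$ are zero.

For (O2), put $z=\beta q$. If $(x,z)$ is far, either value of $i$ works. Otherwise $(x,z)\in D$ and $(y,z)$ is not far. So $q$ has type $0$, $e_1$ or $e_2$, and type $e_i$ gives $x^i\preceq q$.

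For (O3), take the points of type $e_i$ in the block of $x$.

The construction is symmetric under reversing the orders and negating the types. The mirror conditions therefore need no separate proofs.

### 4.2. Regular languages

**Lemma 4.1.** *There is a realisation in words over two letters with $G$ regular.*

*Proof.* First use the alphabet $\Sigma=\{a_1,\dots,a_m,\ell_1,\ell_2\}$. For $i=1,2$, let $\mathcal A_i$ be the automaton with state set $Q$ and transitions
$$q-1\xrightarrow{a_q}q\quad(1\le q\le m),\qquad\quad q\xrightarrow{\ell_i}q\quad(q\in Q).$$
Thus $\mathcal A_i$ has no transition labelled $\ell_{3-i}$.

Let $G_i$ consist of the words $w$ of the frame such that every path $q\xrightarrow{w}q'$ in $\mathcal A_i$ satisfies $q\preceq_iq'$. Put $G=G_1\cap G_2$. These languages are regular, and by transitivity they are closed under concatenation.

For $q\le q'$, write $\langle q,q'\rangle=a_{q+1}\cdots a_{q'}$. If $q<q'$, this word labels exactly one path in each automaton. It therefore belongs to $G_i$ exactly when $q\preceq_iq'$.

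Define $[x,y]=\langle\hat x,\hat y\rangle$. Condition (R0) is clear, and (R1) follows from (O1).

For (R3), note that $\ell_1,\ell_2\in J$. If $u\notin G_i$, then $u\ell_i\notin G_i$, because appending a loop does not change the endpoints of a path.

For (R2), let $(x,y)\in D$ with $x<y$, and let $u\in G$. Put $w_i=\langle x^i,\hat y\rangle$, a nonempty word. Then
$$[x,y]u=\langle\hat x,x^i\rangle\cdot w_iu,$$
and $\langle\hat x,x^i\rangle\in J^K$ by (O3). So the second alternative of (R2) holds whenever $w_iu\in G$ for some $i$. There are two cases.

*Case 1: for some $i$, the word $u$ labels no path from $\hat y$ in $\mathcal A_i$.* Then $w_iu$ labels no path at all in $\mathcal A_i$, so $w_iu\in G_i$. Also $x^i\preceq_{3-i}\hat y$, so $w_i\in G_{3-i}$ and hence $w_iu\in G_{3-i}$. Thus $w_iu\in G$.

*Case 2: the word $u$ labels a path from $\hat y$ in both automata.* Then $u$ contains neither $\ell_1$ nor $\ell_2$. So $u=\langle\hat y,q\rangle$ with $\hat y\preceq q$. By (O2), either $u=[y,z]$ with $(x,z)\in D$, or $w_iu=\langle x^i,q\rangle\in G$ for some $i$.

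Finally, encode the letters of $\Sigma$ by distinct binary words of equal length. Transport the realisation along the resulting injective homomorphism $\varphi$. Conditions (R0)–(R2) are preserved, and so is (R3) for words in $\varphi(\Sigma^*)$. A word outside $\varphi(\Sigma^*)$ stays outside when $\varphi(\ell_1)$ is appended or prepended. This gives (R3) for the remaining words. ∎

### 4.3. Finite relations

**Lemma 4.2.** *There is a realisation in $Q\times Q$ in the unital setting, and in a strict partial order on $Q$ in the strict setting.*

*Proof.* Put $[x,y]=(\hat x,\hat y)$. In the unital setting, take $S=Q\times Q$ and $G={\preceq}$. In the strict setting, take
$$S=G=\{(q,q'):q<q',\ q\preceq q'\}.$$

Condition (R0) is clear, and (R1) follows from (O1).

For (R2), let $u=(\hat y,q)\in G$ and apply (O2). Its first alternative is the first alternative of (R2). In its second alternative, (O3) gives
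$$[x,y]u=(\hat x,x^i)(x^i,q)\in J^KG\subseteq J^K.$$

Condition (R3) is vacuous in the strict setting. In the unital setting, let $u=(q,q')$ with $q\not\preceq_iq'$. If $q'$ is not a centre, take $j=(q',q')$. If $q'=\hat y$, take $j=(\hat y,y^{3-i})$. The points $\hat y$ and $y^{3-i}$ have the same base and the same $\tau_i$, so $q\not\preceq_iy^{3-i}$. ∎

### 4.4. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* Clearly (a) implies (b), and (c) implies (d). It remains to show that failure of (a) or (c) implies failure of both (b) and (d).

An R-countermodel is a model $M$ of the kind assumed in §2. An L-countermodel also gives one. Let $W$ be the free group on $\Sigma$, and map each language $L$ to
$$\{(g,gw):g\in W,\ w\in L\}.$$
Let $U$ be the image of $\Sigma^*$ or $\Sigma^+$, as appropriate. Directly from the definitions, this map into the subsets of $U$ preserves all connectives and reflects inclusion.

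Now apply Lemmas 2.3 and 3.1. Lemma 4.2 gives a finite R-countermodel. Lemma 4.1 gives an L-countermodel over two letters. It is regular because each $p^N$ differs from $G$ by a finite set. ∎

*Proof of Corollary 2.* Part 1 follows from Theorems 0 and 1. For the calculi without $\wedge$, use conservativity, which follows from cut elimination.

For part 2, R-validity without iteration is validity of a first-order sentence, so it is recursively enumerable. By Theorem 1(b), so is its complement.

For part 3, Theorem 1(b) gives the upper bound. For the lower bound we use the reduction in [K20, §4]. It is $\Pi^0_1$-hard to decide whether a context-free grammar without $\varepsilon$-rules generates every word of $(a_1^+a_2^+)^+$. Such a grammar converts effectively into an equivalent Lambek grammar with goal $H$ and a single type $B_i$ for each letter $a_i$. This is due to [Saf] in the strict setting and [K20] in the unital setting. By part 1, the grammar generates all these words exactly when $(B_1^+\cdot B_2^+)^+\to H$ is valid. ∎

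## 5. Kleene star: proof of Theorem 3

We work in the unital setting and identify formulas with their values.

**Upper bound.** A countable countermodel is coded by finitely many subsets of $\mathbb N$ satisfying an arithmetical condition. Every R-countermodel yields a countable one: take a countable elementary substructure in the language with a predicate for each subformula. This preserves star, since each pair in $A^*$ lies in some first-order definable $A^m$. Hence both theories are in $\Pi^1_1$.

**The lower-bound strategy.** Kozen [Koz] showed that reasoning from hypotheses in $*$-continuous Kleene algebras is $\Pi^1_1$-complete. In [KKS], hypotheses are expressed inside a sequent using $\mathbf 1$ and $\wedge$. We express them using star instead: an element of $o^*$ outside $o\cdot o^*$ must be an identity.

We reduce from termination under countable nondeterminism (cf. [AP]). A *program* has $k\ge2$ counters and finitely many labels $q$. Each label carries one instruction:

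- *halt*;
- *increment* counter $i$ and go to $q'$;
- *guess*: add an arbitrary natural number to counter $i$ and go to $q'$;
- *test* counter $i$: if it is positive, decrement it and go to $q'$; otherwise go to $q''$.

A configuration $(q,\vec n)$ *terminates* if no infinite run starts from it. Thus it terminates exactly when all its successors do, and we may use well-founded induction on terminating configurations.

Termination of $(q_0,\vec0)$ is $\Pi^1_1$-hard. Indeed, given a recursive tree on $\mathbb N$, a program can guess successive entries of a branch and halt when the sequence leaves the tree. It terminates exactly when the tree is well-founded.

For each semantics we compute a sequent that is valid exactly when $(q_0,\vec0)$ terminates.

### 5.1. Languages

Add an instruction *rotate*, which changes $(n_1,\dots,n_k)$ to $(n_2,\dots,n_k,n_1)$ and goes to $q'$. We may then assume that all other instructions use the last counter.

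Use variables $a,b,o,x_q,y_q$. Take the hypothesis $x_{q_0}/b^k\subseteq o$, together with the following hypotheses for each label $q$.

| Instruction | Hypotheses |
|---|---|
| halt | $(ba^*)^k\subseteq x_q$ |
| increment | $x_{q'}/a\subseteq x_q$ |
| guess | $x_{q'}/a^*\subseteq x_q$ |
| test | $x_{q'}a\subseteq x_q$ and $(x_{q''}/b)b\subseteq x_q$ |
| rotate | $x_{q'}\subseteq y_q$, $\ a(y_q/a)\subseteq y_q$ and $b(y_q/b)\subseteq x_q$ |

List all hypotheses as $L_j\subseteq R_j$ for $1\le j\le r$. Put $H_j=R_j/L_j$, so that hypothesis $j$ says $\varepsilon\in H_j$. With a fresh variable $z$, consider
$$z/(o\cdot o^*),\ \ o^*/(H_1\cdots H_r),\ \ H_1,\dots,H_r\ \to\ z.\tag{2}$$
All products in (2) can be removed using $C/(A\cdot B)=(C/B)/A$. This leaves a sequent over $\{/,{}^*\}$. Put $c(\vec n)=ba^{n_1}\cdots ba^{n_k}$.

**Suppose (2) fails in an L-model.** Take a witnessing word $uvh_1\cdots h_r\notin z$, factored along the antecedent. Then $vh_1\cdots h_r$ lies in $o^*$ but not in $o\cdot o^*$. So this word is empty, and $\varepsilon\notin o$. In particular every $h_j$ is empty, so all hypotheses hold.

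By well-founded induction, $c(\vec n)\subseteq x_q$ for every terminating $(q,\vec n)$. The cases of halt, increment, guess and a positive test follow directly from the table.

For a zero test, write $c(\vec n)=c'b\subseteq x_{q''}$. Then $c'b\subseteq(x_{q''}/b)b\subseteq x_q$.

For a rotation, put $c'=ba^{n_2}\cdots ba^{n_k}$. The three hypotheses give, in turn,
$$c'ba^{n_1}\subseteq y_q,\qquad a^{n_1}c'b\subseteq y_q,\qquad ba^{n_1}c'\subseteq x_q.$$

Termination of $(q_0,\vec0)$ would therefore give $\varepsilon\in x_{q_0}/b^k\subseteq o$, a contradiction.

**Suppose $(q_0,\vec0)$ does not terminate.** Let $a$ and $b$ denote two distinct letters, and put
$$o=z=\Sigma^+,\qquad x_q=\{c(\vec n):(q,\vec n)\text{ terminates}\}.$$
For a rotation label $q$, put $y_q=\{a^ju:j\ge0,\ ua^j\in x_{q'}\}$. Every such $u$ is nonempty, so both hypotheses with right side $y_q$ hold.

In each hypothesis with right side $x_q$, the left side consists of words $c(\vec n)$ for which all successors of $(q,\vec n)$ terminate. So these hypotheses hold. The hypothesis $x_{q_0}/b^k\subseteq o$ holds because $b^k\notin x_{q_0}$.

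Thus $\varepsilon$ belongs to every antecedent formula of (2), but not to $z$.

### 5.2. Relations

Write $A(s)=\{y:(s,y)\in A\}$. A hypothesis $L\le R$ *holds at* $s$ if $L(s)\subseteq R(s)$, that is, if $(s,s)\in R/L$.

**Lemma 5.1.** *From finitely many hypotheses over $\{/,\cdot,{}^*\}$ and a variable $o$, one can compute a sequent over $\{/,\cdot,{}^*\}$ with these properties.*

1. *If it fails in an R-model, then all hypotheses hold at some point $s$ with $s\notin o(s)$.*
2. *If all hypotheses hold at a point of an R-model with $o=\varnothing$, then it is not R-valid.*

*Proof.* For the hypotheses $L_j\le R_j$, put $H_j=R_j/L_j$. Take a fresh variable $g$ and put $E=(o^*/g)\cdot g$. Then $E\subseteq o^*$ in every model.

Let $C_1,\dots,C_l$ be the concatenation, over all $j$, of the lists
$$o^*/(EH_jE)^*,\quad E,\quad H_j,\quad E.$$
Put $C=C_1^*\cdots C_l^*$. The sequent is
$$C_1,\dots,C_l\to C\cdot o\cdot o^*\cdot C.$$

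(1) Let $y_0,\dots,y_l$ witness failure, with $(y_{i-1},y_i)\in C_i$. No pair $(y_i,y_{i'})$ with $i\le i'$ lies in $o^+$, since otherwise $(y_0,y_l)$ would lie in the succedent. So any such pair in $o^*$ is an identity.

In the first list, the first formula puts $(y_0,y_1)$ and $(y_0,y_4)$ in $o^*$. The two copies of $E$ put $(y_1,y_2)$ and $(y_3,y_4)$ in $o^*$. Hence $y_0=\dots=y_4$. The same argument applies to the other lists. So all $y_i$ equal one point $s$, with $(s,s)\in H_j$ for all $j$ and $(s,s)\notin o$.

(2) Let the hypotheses hold at $s$, and put $g=\{(s,s)\}$. Then $E=EH_jE=\{(s,s)\}$, and $o^*/(EH_jE)^*$ is the identity relation. So $(s,s)$ belongs to every $C_i$, while the succedent is empty. ∎

We also need to impose conditions at points other than $s$. Let $\mathrm{Loop}(Z,H)$ be the pair of hypotheses
$$Z\le Z\cdot(o^*/H^*)\cdot H,\qquad\quad Z\cdot o\cdot o^*\cdot H^*\le o.$$

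**Lemma 5.2.** *If $\mathrm{Loop}(Z,H)$ holds at $s$, then $(y,y)\in H$ for all $y\in Z(s)\setminus o(s)$. Conversely, it holds at $s$ if $o=\varnothing$ and $H(y)=\{y\}$ for all $y\in Z(s)$.*

*Proof.* Let $y\in Z(s)\setminus o(s)$. The first hypothesis gives $x\in Z(s)$ and $v$ with $(x,v)\in o^*/H^*$ and $(v,y)\in H$. Both $(x,v)$ and $(x,y)$ lie in $o^*$. If either lay in $o^+$, the second hypothesis would give $y\in o(s)$. Hence $x=v=y$.

For the converse, take $x=v=y$ in the first hypothesis. The left side of the second hypothesis is empty. ∎

Return to programs without rotation. Use variables $f_i,t_i$ for $1\le i\le k$, together with $o$ and the $x_q$. Put
$$V=(f_1^*\cdots f_k^*)^*,\qquad Z_i=\prod_{j\ne i}f_j^*.$$
For all $i,j,q$, take the hypotheses
$$\mathrm{Loop}\bigl(V,(f_jf_i)/(f_if_j)\bigr),\qquad\mathrm{Loop}(Z_i,t_i),$$
$$of_i\le o,\qquad o\le x_q,\qquad x_{q_0}t_1\cdots t_k\le o.$$
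For each label $q$, add the following.

| Instruction | Hypotheses |
|---|---|
| halt | $V\le x_q$ |
| increment $i$ | $x_{q'}/f_i\le x_q$ |
| guess $i$ | $x_{q'}/f_i^*\le x_q$ |
| test $i$ | $x_{q'}f_i\le x_q$ and $x_{q''}t_i\le x_q$ |

Form the sequent of Lemma 5.1.

**Suppose it fails.** Then the hypotheses hold at a point $s$ outside the set $O=o(s)$. This set is closed under every $f_i$. By Lemma 5.2, $(f_if_j)(y)=(f_jf_i)(y)$ for all $y\in V(s)\setminus O$.

For a product $w$ of the $f_i$, the set $w(s)\cup O$ is therefore unchanged when two adjacent factors are exchanged. So it depends only on the vector $\vec n$ of multiplicities of the factors. Call this set $S(\vec n)$. If $\vec n'$ results from incrementing $n_i$, then
$$S(\vec n')=f_i[S(\vec n)]\cup O.\tag{3}$$

By well-founded induction, $S(\vec n)\subseteq x_q(s)$ for every terminating $(q,\vec n)$. In all cases $O\subseteq x_q(s)$. For the remaining points:

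- For halt, use $S(\vec n)\setminus O\subseteq V(s)$.
- For increment or guess, (3) and the induction hypothesis put $f_i[S(\vec n)]$, respectively $f_i^*[S(\vec n)]$, inside $x_{q'}(s)$. Apply the table.
- For a positive test, (3) and the induction hypothesis give $S(\vec n)\setminus O\subseteq(x_{q'}f_i)(s)$.
- For a zero test, each $y\in S(\vec n)\setminus O$ lies in $Z_i(s)$. Lemma 5.2 gives $(y,y)\in t_i$, so $y\in(x_{q''}t_i)(s)$.

Lemma 5.2 also gives $(s,s)\in t_i$ for every $i$. Termination of $(q_0,\vec0)$ would thus give $s\in(x_{q_0}t_1\cdots t_k)(s)\subseteq O$, a contradiction.

**Suppose $(q_0,\vec0)$ does not terminate.** Take $W=\mathbb N^k$, $s=\vec0$ and $o=\varnothing$. Let $f_i$ increment coordinate $i$, and let $t_i$ be the identity on vectors with $n_i=0$. Put
$$x_q=\{(s,\vec n):(q,\vec n)\text{ terminates}\}.$$

The relation $(f_jf_i)/(f_if_j)$ is the identity, so all Loop hypotheses hold by Lemma 5.2. The table says that a configuration terminates if all its successors do. The remaining hypotheses have empty left sides at $s$. By Lemma 5.1, the sequent is not valid.

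This completes the proof of Theorem 3. ∎

## 6. An underivable valid sequent: proof of Theorem 4

As in [K18, KKS], we exploit distributivity. Here iteration supplies both the unions and the intersections. Put
$$A=(p^+/q)\cdot q,\qquad B=A\cdot(p\cdot p)^+,\qquad C=B/p^+,$$
and consider
$$C,\ r,\ A,\ A,\ r,\ B,\ r\ \to\ (C\cdot r)^+\cdot(B\cdot r)^+.\tag{4}$$
In the language with star, read $F^+$ as $F\cdot F^*$.

**Validity.** In every model, $A\subseteq p^+$ and $p^+(p^+/q)\subseteq p^+/q$. Hence $AA\subseteq A$.

Let $u,v\in A$ with $uv$ defined, and choose $m\ge1$ with $v\in p^m$. If $m$ is even, then $uv\in B$.

Suppose $m$ is odd. Take any $l\ge1$ and $w\in p^l$ with $uvw$ defined. If $l$ is odd, then $u\cdot vw\in B$. If $l$ is even, then $uv\cdot w\in B$. So $uv\in C$.

Thus $AA\subseteq B\cup C$, which implies (4).

**Underivability.** Use the alphabet $\Delta\cup\{c\}$, where $\Delta=\{a,\xi,\eta\}$. Call a language $L$ *closed* if, for all words $s,t$,
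$$sat\in L\ \text{ and }\ saat\in L\quad\Longrightarrow\quad s\xi t\in L.$$

Intersections of closed languages are closed, and so are divisions with a closed numerator. By the standard nucleus construction [Ros, Theorem 3.1.1], the closed languages form a unital quantale. Its divisions are the ordinary ones. Its products and iterations are the closures of the ordinary ones. The calculus $\mathbf{ACT}_\omega$ is sound for unital quantales.

Interpret $p,q,r$ as the closed sets $\{a,\eta\}$, $\{\xi,\eta\}$ and $\{c\}$. Write $[\![F]\!]$ for the value of $F$. Induction on the number of letters $\xi$ gives $[\![p^+]\!]=\Delta^+$. Hence $[\![p^+/q]\!]=\Delta^*$. Also
$$[\![A]\!]=\Delta^*\{\xi,\eta\},\qquad[\![(pp)^+]\!]=(\{a,\eta\}^2)^+,$$
because both displayed languages are already closed.

In particular, $\xi\in[\![A]\!]$ and $\xi aa\in[\![B]\!]$. Moreover, $\eta\eta\{a,\eta\}^+\subseteq[\![B]\!]$: split after the first or second $\eta$, according to parity. Closedness gives $\eta\eta\Delta^+\subseteq[\![B]\!]$, so $\eta\eta\in[\![C]\!]$. The value of the antecedent of (4) therefore contains
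$$w_0=\eta\eta\,c\,\xi\xi\,c\,\xi aa\,c.$$

The language
$$L_0=\Delta^*\eta\Delta^*\ \cup\ \Delta^*\xi(aa)^+$$
is closed. Indeed, let $sat,saat\in L_0$. If $\eta$ occurs in $st$, then $s\xi t\in L_0$. Otherwise both words end in an even run of $a$'s. So $t$ contains $\xi$, and again $s\xi t\in L_0$.

It follows that $[\![B]\!]\subseteq L_0$. If $w\in[\![C]\!]$, then $w\xi\in L_0$, so $w\in\Delta^*\eta\Delta^*$. Thus both $[\![B]\!]$ and $[\![C]\!]$ are contained in $\Delta^*\setminus\{a,\xi\}^2$.

Let $L_1$ consist of the words with no factor in $c\{a,\xi\}^2c$. It is closed, because if $s\xi t$ has such a factor, then so does $sat$. It contains $([\![C]\!]c)^+([\![B]\!]c)^+$, and hence the closure of this language, which is the value of the succedent.

But $w_0\notin L_1$. So (4) is not derivable in $\mathbf{ACT}_\omega$, and therefore not in $\mathbf L^*_\omega$ or $\mathbf L^+_\omega$. ∎
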